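\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\rr}{\operatorname{rr}}

\begin{document}

\title{Multiplier Algebras Of Real Rank At Most One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the multiplier algebra and the corona algebra of every
$\sigma$-unital C*-algebra of real rank zero have real rank at most one.
\end{abstract}

\section{Introduction}

Since Brown and Pedersen \cite{BP} introduced the real rank $\rr(A)$ of a
C*-algebra $A$ as a noncommutative covering dimension, one of its main
problems has been to relate it to the real rank of the multiplier algebra
$M(A)$. The two agree for commutative $\sigma$-unital algebras, because a
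$\sigma$-compact locally compact space has the same dimension as its
Stone--\v{C}ech compactification. In general they differ, as Brown showed with
separable subhomogeneous examples \cite[3.16]{Br}. The case $\rr(A)=0$ has
received the most attention, since it governs generalizations of the
Weyl--von Neumann theorem \cite{HR,Li,Zh}.

For algebras with $\rr(A)=0$, it was conjectured in \cite[3.22]{BP} that
$\rr(M(A)/A)=0$, and that $\rr(M(A))=0$ if $K_{1}(A)=0$. For $\sigma$-unital
$A$, Lin \cite{Li} proved the second statement when $A$ has stable rank one,
and the first when $A$ is also simple. Zhang \cite{Zh} treated the simple
purely infinite case.

Both conjectures are now known to fail. Osaka \cite{Os} gave nonseparable
counterexamples, and Thiel \cite{Th:m} found a separable nuclear algebra $A$ of
real rank zero with trivial $K$-theory and
\[
\rr(M(A))=\rr(M(A)/A)=1.
\]
Thiel also obtained the estimate $\rr(M(A))\leq1$ when the corona algebra has
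real rank zero, and the estimate
\[
\rr(M(E))\leq\max\{1,\rr(M(E/I))\}
\]
when $E$ is $\sigma$-unital and $I$ is a simple ideal which is purely infinite
or satisfies certain comparison and trace conditions. Thus the known upper
bounds rest on cancellation, pure infiniteness or a special ideal structure.

This leaves the question of how large $\rr(M(A))$ can be when $A$ is only
assumed to be $\sigma$-unital of real rank zero. To our knowledge, it was not
known to be finite. In this paper we prove that it is at most one, which is
best possible by Thiel's example. More generally, we show that
$\rr(M(A))\leq n+1$ if $A$ has an increasing sequence of projections as an
approximate unit and all its corners have real rank at most $n$. With no
assumption on projections, we get $\rr(M(A))\leq2n+2$ if $A$ is
$\sigma$-unital and all its hereditary subalgebras have real rank at most $n$.
In particular, the multiplier algebra of a $\sigma$-unital C*-algebra of stable
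rank one has finite real rank.

We mention that our first bound is analogous to the inequality
$\rr(C([0,1])\otimes A)\leq\rr(A)+1$ of Nagisa, Osaka and Phillips \cite{NOP},
where central cutoff functions are available. The tridiagonal form of
multipliers and the quasicentral approximate units that we use instead are
standard \cite{Ar,HR,Zh}, and Schur complements already appear in \cite{BP}.
Adding an imaginary potential to exclude null vectors is a familiar device of
spectral theory, and it is used in connection with real rank zero in
\cite{AGL}. The main point here is that a self-adjoint perturbation can be made
to act as such a potential.

\section{Unimodular tuples and cutoffs}

Our terminology is that of \cite{BP,Th:m}.

Let $E$ be a unital C*-algebra. A \emph{tuple} will always mean a finite
sequence $x=(x_{0},\ldots,x_{n})$ of self-adjoint elements, regarded as a
column. We write
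\[
|x|=(x_{0}^{2}+\cdots+x_{n}^{2})^{1/2},\qquad\Vert x\Vert=\Vert\,|x|\,\Vert,
\]
and $exf$ for the column $(ex_{i}f)_{i}$, where $e,f\in E$. In any
representation of $E$ we have
$\Vert x\xi\Vert^{2}=\sum_{i}\Vert x_{i}\xi\Vert^{2}=\Vert\,|x|\xi\Vert^{2}$.
For a tuple in a corner $pEp$, inverses are taken in that corner.

Recall that $x$ is \emph{unimodular} if $|x|$ is invertible, and that
$\rr(E)\leq n$ means that the unimodular tuples are dense in the tuples of
length $n+1$. The real rank of a nonunital algebra is that of its unitization.
If $x$ is not unimodular, then some state vanishes on $|x|^{2}$, and the GNS
construction gives a unital representation of $E$ with a unit vector $\xi$ such
that $x\xi=0$.

We shall perturb infinitely many tuples at once, so we need a lower bound that
does not depend on the tuple.

\begin{lemma}
\label{gap}Let $\rr(E)\leq n$ and $\delta>0$. For every tuple $a$ of length
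$n+1$ in $E$, there is a tuple $b$ with $\Vert b\Vert\leq(n+4)\delta$ and
$|a+b|\geq\delta$.
\end{lemma}

\begin{proof}
Suppose first that $c$ is a tuple of length $n+1$ with $|c|\geq\eta>0$. Put
$\gamma=\max\{1,2\eta|c|^{-1}\}$ and $c^{\prime}=\gamma c\gamma$. Then
$1\leq\gamma\leq2$, and in a faithful representation
\[
\Vert c^{\prime}\xi\Vert\geq\Vert c\gamma\xi\Vert=\Vert\,|c|\gamma\xi\Vert
\geq2\eta\Vert\xi\Vert.
\]
So $|c^{\prime}|\geq2\eta$. Moreover
$\Vert c(\gamma-1)\Vert=\Vert(2\eta-|c|)_{+}\Vert\leq\eta$. Taking adjoints of
the entries, we get $\Vert(\gamma-1)c\Vert\leq(n+1)\eta$. Hence
\[
\Vert c^{\prime}-c\Vert=\Vert\gamma c(\gamma-1)+(\gamma-1)c\Vert\leq(n+3)\eta.
\]

Now choose a unimodular $c$ with $\Vert c-a\Vert\leq\delta$, and $k\geq1$ with
$|c|\geq2^{-k}\delta$. Apply the above step successively with
$\eta=2^{-k}\delta,\ldots,2^{-1}\delta$. The resulting tuple has modulus at
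least $\delta$ and lies within $(n+3)\delta$ of $c$.
\end{proof}

The next lemma is the heart of the matter. If a null vector of $x$ can be
recovered from its part in a region $\psi$, then there is a self-adjoint
element which, away from that region, acts on the vector as multiplication by
$\sqrt{-1}$. This forces a common null vector to be small on any slowly varying
cutoff $\chi$ disjoint from $\psi$.

\begin{lemma}
\label{key}Let $x$ be a tuple in $E$, let $s\in E$ be self-adjoint, and let
$\chi,\psi\in E$ be positive contractions with $\chi\psi=0$. Suppose that
$\mu,\varepsilon>0$ satisfy
\[
|x|^{2}+\psi\geq\mu^{2},\qquad|x|^{2}+\chi\geq\mu^{2},\qquad\Vert\lbrack
\chi,s]\Vert<\varepsilon\mu^{3}.
\]
Then there is a self-adjoint $y\in E$ with $\Vert y-s\Vert\leq\varepsilon$ such
that $(x,y)$ is unimodular.
\end{lemma}

\begin{proof}
Put $h=|x|^{2}+\psi$, $t=\varepsilon\mu/2$ and
\[
y=s+\sqrt{-1}\,t\,(h^{-1}\psi-\psi h^{-1}).
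\]
Clearly $y$ is self-adjoint. Since $\psi\leq h$, we have
\[
\Vert h^{-1}\psi\Vert\leq\Vert h^{-1/2}\Vert\,\Vert h^{-1/2}\psi^{1/2}
\Vert\,\Vert\psi^{1/2}\Vert\leq\mu^{-1},
\]
and so $\Vert y-s\Vert\leq\varepsilon$.

If $(x,y)$ is not unimodular, then $x\xi=0$ and $y\xi=0$ for a unit vector
$\xi$ in some unital representation. The first equation gives $h\xi=\psi\xi$,
that is, $h^{-1}\psi\xi=\xi$. Using $\chi\psi=0$, we obtain from the second
\[
0=\langle\chi y\xi,\xi\rangle=\langle\chi s\xi,\xi\rangle+\sqrt{-1}\,t\,
\langle\chi\xi,\xi\rangle.
\]
The imaginary part of $\langle\chi s\xi,\xi\rangle$ has absolute value at most
$\frac{1}{2}\Vert\lbrack\chi,s]\Vert$. On the other hand, $x\xi=0$ implies
$\langle\chi\xi,\xi\rangle\geq\mu^{2}$. Therefore
$\varepsilon\mu^{3}=2t\mu^{2}\leq\Vert\lbrack\chi,s]\Vert$, contrary to the
hypothesis.
\end{proof}

To verify the first two inequalities in Lemma \ref{key}, we use a Schur
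complement for tuples.

\begin{lemma}
\label{schur}Let $w,q,r\in E$ be projections with $w+q+r=1$, let
$0<\delta\leq1$, and let $x$ be a tuple with $\Vert x\Vert\leq2$ and
$|wxw|\geq\delta w$. Set
\[
S=q-|wxw|^{-2}\sum_{i}wx_{i}wx_{i}q.
\]
If $|S^{\ast}xS|\geq\delta q$, then $|x|^{2}+r\geq\mu^{2}$ with
$\mu=\delta^{4}/64$.
\end{lemma}

\begin{proof}
We work in a faithful unital representation. The row
$L=|wxw|^{-2}(wxw)^{\ast}$ satisfies $L(wxw)=w$ and
$\Vert L\Vert\leq\delta^{-1}$. We have $S=q-L(wxq)$, and hence
$\Vert S\Vert\leq3\delta^{-1}$.

Suppose first that $r\xi=0$, and put $\zeta=q\xi$. Then
$L(wx\xi)=w\xi+L(wxq)\zeta$, which means that
\[
\xi=S\zeta+L(wx\xi).
\]
It follows that
$\Vert xS\zeta\Vert\leq(1+2\delta^{-1})\Vert x\xi\Vert\leq3\delta^{-1}\Vert
x\xi\Vert$, and so
\[
\delta\Vert\zeta\Vert\leq\Vert S^{\ast}xS\zeta\Vert\leq9\delta^{-2}\Vert
x\xi\Vert.
\]
Consequently
$\Vert\xi\Vert\leq(27\delta^{-4}+\delta^{-1})\Vert x\xi\Vert\leq28\delta
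^{-4}\Vert x\xi\Vert$.

For an arbitrary $\xi$, apply this to $(1-r)\xi$. We get
\[
\Vert\xi\Vert\leq28\delta^{-4}\left(  \Vert x\xi\Vert+2\Vert r\xi\Vert\right)
+\Vert r\xi\Vert\leq64\delta^{-4}\left(  \Vert x\xi\Vert^{2}+\Vert r\xi
\Vert^{2}\right)  ^{1/2},
\]
because $28^{2}+57^{2}<64^{2}$.
\end{proof}

\section{The real rank of multiplier algebra}

We first treat algebras with enough projections. The multipliers are then
approximately tridiagonal, and we cut them along two alternating families of
diagonal blocks. The constant $\mu$ of Lemma \ref{schur} does not depend on the
distance between the cuts, which leaves room for a slowly varying $\chi$.

\begin{theorem}
\label{main}Let $A$ be a C*-algebra with an approximate unit consisting of an
increasing sequence of projections. If $\rr(pAp)\leq n$ for every projection
$p\in A$, then $\rr(M(A))\leq n+1$.
\end{theorem}

\begin{proof}
We have to approximate $(a,s)$ by a unimodular tuple, where $a$ is a tuple of
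length $n+1$ in $M(A)$ and $s\in M(A)$ is self-adjoint.

Let $(e_{j})_{j\geq1}$ be the approximate unit and $\eta>0$. Passing to a
subsequence, we can arrange that
$\Vert(1-e_{j+1})me_{j}\Vert<2^{-j}\eta$ for all $j$ and each entry $m$ of
$(a,s)$. Put $p_{j}=e_{j}-e_{j-1}$, where $e_{0}=0$. The series
$z=\sum_{j}(1-e_{j+1})mp_{j}$ converges in norm, $\Vert z\Vert<\eta$, and
$p_{i}(m-z-z^{\ast})p_{j}=0$ for $|i-j|\geq2$. Since $\eta$ is arbitrary, we may
assume that
\[
p_{i}ap_{j}=0\quad\text{and}\quad p_{i}sp_{j}=0\qquad\text{for }|i-j|\geq2.
\]
After scaling, we may also assume that $\Vert a\Vert\leq1$ and
$\Vert s\Vert\leq1$. All infinite sums below converge strictly in $M(A)$.

Given $0<\varepsilon\leq1$, set
\[
\delta=\frac{\varepsilon}{n+4},\qquad\mu=\frac{\delta^{4}}{64},
\]
and choose an integer $N>2/(\varepsilon\mu^{3})$. Define
\[
w_{k}=\sum_{(k-1)N<j<kN}p_{j},\qquad w=\sum_{k\geq1}w_{k},\qquad
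q=\sum_{k\text{ odd}}p_{kN},\qquad r=\sum_{k\text{ even}}p_{kN},
\]
so that $w+q+r=1$.

We begin with the corner $w$. By tridiagonality, $waw=\sum_{k}w_{k}aw_{k}$.
Lemma \ref{gap} gives tuples $b^{k}$ in $w_{k}Aw_{k}$ with
$\Vert b^{k}\Vert\leq\varepsilon$ and
$|w_{k}aw_{k}+b^{k}|\geq\delta w_{k}$. Put $x^{\prime}=a+\sum_{k}b^{k}$. Then
$|wx^{\prime}w|\geq\delta w$, and both $wx^{\prime}w$ and
$|wx^{\prime}w|^{-2}$ commute with every $w_{k}$.

Next we perturb the blocks $p_{kN}$. For $k\geq1$, let
\[
S_{k}=p_{kN}-|wx^{\prime}w|^{-2}\sum_{i}wx_{i}^{\prime}wx_{i}^{\prime}p_{kN},
\qquad v_{k}=w_{k}+p_{kN}+w_{k+1}.
\]
Since $wx_{i}^{\prime}p_{kN}=(p_{kN-1}+p_{kN+1})a_{i}p_{kN}$, we have
$S_{k}=v_{k}S_{k}p_{kN}$. If $k\neq l$ have the same parity, then
$v_{k}x^{\prime}v_{l}=0$, because $a$ is tridiagonal and each $b^{m}$ lies in
$w_{m}Aw_{m}$. Hence
\begin{equation}
S_{k}^{\ast}x^{\prime}S_{l}=0\qquad\text{for }k\neq l\text{ of the same
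parity.}\label{orth}
\end{equation}
Apply Lemma \ref{gap} to the tuple $S_{k}^{\ast}x^{\prime}S_{k}$ in
$p_{kN}Ap_{kN}$. It gives a tuple $c^{k}$ in that corner with
\begin{equation}
\Vert c^{k}\Vert\leq\varepsilon,\qquad|S_{k}^{\ast}x^{\prime}S_{k}+c^{k}
|\geq\delta p_{kN}.\label{cut}
\end{equation}
Put $x=x^{\prime}+\sum_{k}c^{k}$. The tuples $b^{k}$ and $c^{k}$ lie in mutually
orthogonal corners, so $\Vert x-a\Vert\leq\varepsilon$ and
$\Vert x\Vert\leq2$.

We claim that
\begin{equation}
|x|^{2}+r\geq\mu^{2}\qquad\text{and}\qquad|x|^{2}+q\geq\mu^{2}.\label{both}
\end{equation}
Indeed, $wx=wx^{\prime}$, so $|wxw|\geq\delta w$ and the element $S$ of Lemma
\ref{schur} satisfies $Sp_{kN}=S_{k}$ for odd $k$. Note that $p_{mN}S_{k}$
equals $p_{kN}$ if $m=k$ and is zero otherwise. Together with (\ref{orth}),
this gives
\[
S^{\ast}xS=\sum_{k\text{ odd}}\left(  S_{k}^{\ast}x^{\prime}S_{k}
+c^{k}\right)  .
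\]
Thus $|S^{\ast}xS|\geq\delta q$ by (\ref{cut}), and Lemma \ref{schur} yields
the first inequality. The second follows in the same way, with $q$ and $r$
interchanged and $k$ even.

Finally, let
\[
\chi=\sum_{j}\chi_{j}p_{j},\qquad\chi_{j}=\frac{1}{N}\operatorname{dist}
(j,2N\mathbb{Z}).
\]
This is a positive contraction with $\chi r=0$ and $\chi\geq q$. Since $s$ is
tridiagonal,
\[
\lbrack\chi,s]=\sum_{j}(\chi_{j+1}-\chi_{j})\,p_{j+1}sp_{j}-\sum_{j}(\chi
_{j+1}-\chi_{j})\,p_{j}sp_{j+1}.
\]
In each sum the terms have mutually orthogonal ranges and mutually orthogonal
supports, so $\Vert\lbrack\chi,s]\Vert\leq2/N<\varepsilon\mu^{3}$. In view of
(\ref{both}), Lemma \ref{key} applies with $\psi=r$. It provides a self-adjoint
$y$ with $\Vert y-s\Vert\leq\varepsilon$ such that $(x,y)$ is unimodular.
\end{proof}

A $\sigma$-unital C*-algebra of real rank zero has an approximate unit
consisting of an increasing sequence of projections, and its hereditary
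subalgebras have real rank zero \cite[2.8, 2.9]{BP}. Since real rank does not
increase on passing to a quotient, we obtain our main result.

\begin{corollary}
\label{rrzero}If $A$ is $\sigma$-unital and has real rank zero, then
$\rr(M(A))\leq1$ and $\rr(M(A)/A)\leq1$.
\end{corollary}

Both bounds are attained by the example in \cite{Th:m}. The extension real rank
of $A$ is at most $\rr(M(A))$ \cite[Proposition 3.11]{Th:e}, so the corollary
also answers \cite[Question 5.12]{Th:e} affirmatively for $\sigma$-unital
algebras.

In the absence of projections we cannot form the Schur complements above.
However, Lemma \ref{key} still applies if we spend a separate group of
coordinates on each of its two lower bounds.

\begin{theorem}
\label{soft}Let $A$ be a $\sigma$-unital C*-algebra. If $\rr(H)\leq n$ for
every hereditary C*-subalgebra $H\subset A$, then $\rr(M(A))\leq2n+2$.
\end{theorem}

\begin{proof}
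Let $a,a^{\prime}$ be tuples of length $n+1$ in $M(A)$ and let $s\in M(A)$ be
self-adjoint. We may assume that all three have norm at most one. Given
$0<\varepsilon\leq1$, set
\[
\delta=\frac{\varepsilon}{3(n+4)},\qquad\mu=\frac{\delta}{12},\qquad
\eta=\frac{\varepsilon\mu^{3}}{2}.
\]
In particular $\eta\leq\delta/2$.

Every convex approximate unit of $A$ contains one that is quasicentral for
$M(A)$ \cite{Ar}. Applying this inductively to functions of a strictly positive
element, we find an approximate unit $(e_{j})_{j\geq1}$ of positive
contractions with $e_{j+1}e_{j}=e_{j}$ such that the differences
$d_{j}=e_{j}-e_{j-1}$, with $e_{0}=0$, satisfy
\begin{equation}
\sum_{m}\sum_{j}\Vert\lbrack d_{j},m]\Vert\leq\eta.\label{qc}
\end{equation}
Here $m$ runs over the entries of $(a,a^{\prime},s)$. For a set $F$ of positive
integers, $d_{F}=\sum_{j\in F}d_{j}$ is a positive contraction in $M(A)$. We
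have $d_{F}d_{G}=0$ whenever $\operatorname{dist}(F,G)\geq2$.

Suppose that $F$ is a union of finite intervals $F_{k}$ at mutual distance at
least $4$, and write $f=d_{F}$. We claim that there is a tuple $b$ in $M(A)$
with
\begin{equation}
\Vert b\Vert\leq\varepsilon,\qquad|a+b|^{2}+(1-f)\geq\mu^{2}.\label{local}
\end{equation}

Let $f_{k}=d_{F_{k}}$ and $g_{k}=d_{G_{k}}$, where $G_{k}$ consists of the
positive integers at distance at most one from $F_{k}$. The $g_{k}$ are
mutually orthogonal, and $g_{k}$ acts as a unit on
$H_{k}=\overline{f_{k}Af_{k}}$. Apply Lemma \ref{gap} to $f_{k}af_{k}$ in the
algebra obtained by adjoining a unit to $H_{k}$. We get a tuple $h^{k}$ in
$H_{k}$ and $\lambda^{k}\in\mathbb{R}^{n+1}$ with
\[
\Vert h^{k}+\lambda^{k}\Vert\leq\varepsilon/3,\qquad|f_{k}af_{k}+h^{k}
+\lambda^{k}|\geq\delta.
\]
Then $\Vert\lambda^{k}\Vert\leq\varepsilon/3$ and
$\Vert h^{k}\Vert\leq2\varepsilon/3$. So the strictly convergent orthogonal sum
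$b=\sum_{k}(h^{k}+\lambda^{k}g_{k})$ has norm at most $\varepsilon$.

Put $c=\sum_{k}f_{k}af_{k}$. The column $u=(c+b)f$ is the orthogonal sum of the
columns $(f_{k}af_{k}+h^{k}+\lambda^{k})f_{k}$, and hence
$u^{\ast}u\geq\delta^{2}f^{2}$. Also
$c-af^{2}=\sum_{k}[f_{k},a]f_{k}$ has norm at most $\eta$ by (\ref{qc}).
Therefore, in a faithful unital representation of $M(A)$,
\begin{align*}
\delta\Vert f\xi\Vert &  \leq\Vert af^{3}\xi+bf\xi\Vert+\eta\Vert\xi\Vert\\
&  \leq\Vert(a+b)\xi\Vert+\Vert(1-f^{3})\xi\Vert+\Vert(1-f)\xi\Vert+\eta
\Vert\xi\Vert\\
&  \leq\Vert(a+b)\xi\Vert+4\Vert(1-f)\xi\Vert+\eta\Vert\xi\Vert.
\end{align*}
Adding $\delta\Vert(1-f)\xi\Vert$ to both sides, we find that
\[
\frac{\delta}{2}\Vert\xi\Vert\leq\Vert(a+b)\xi\Vert+5\Vert(1-f)\xi\Vert
\leq6\left(  \Vert(a+b)\xi\Vert^{2}+\Vert(1-f)\xi\Vert^{2}\right)  ^{1/2}.
\]
Since $(1-f)^{2}\leq1-f$, this proves (\ref{local}). The same argument applies
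to $a^{\prime}$.

Now let
\[
D=\{j:j\equiv1,2,3\bmod8\},\qquad C=\{j:j\equiv5,6,7\bmod8\},
\]
and put $\psi=d_{D}$ and $\chi=d_{C}$. Then $\chi\psi=0$, and
$\Vert\lbrack\chi,s]\Vert\leq\eta<\varepsilon\mu^{3}$ by (\ref{qc}). The
complement of each of $D$ and $C$ is a union of finite intervals at mutual
distance at least $4$. So the claim gives tuples $b,b^{\prime}$ of norm at most
$\varepsilon$ with
\[
|a+b|^{2}+\psi\geq\mu^{2},\qquad|a^{\prime}+b^{\prime}|^{2}+\chi\geq\mu^{2}.
\]
Lemma \ref{key}, applied to $x=(a+b,a^{\prime}+b^{\prime})$, yields a
self-adjoint $y$ with $\Vert y-s\Vert\leq\varepsilon$ such that $(x,y)$ is
unimodular. Thus the unimodular tuples of length $2n+3$ are dense.
\end{proof}

Stable rank one passes to hereditary subalgebras \cite{BP:g} and implies real
rank at most one \cite[1.2]{BP}. So we may take $n=1$ in both theorems.

\begin{corollary}
If $A$ is $\sigma$-unital and has stable rank one, then $\rr(M(A))\leq4$. If
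moreover $A$ has an approximate unit consisting of an increasing sequence of
projections, then $\rr(M(A))\leq2$.
\end{corollary}

We do not know whether the bound in Theorem \ref{main} is optimal for $n\geq1$,
or whether the bound in Theorem \ref{soft} can be lowered to $n+1$.

We close by noting that for $n\geq1$ the hypothesis on corners or hereditary
subalgebras cannot be weakened to $\rr(A)\leq n$. This is shown by the
following variant of Brown's examples \cite[3.16]{Br}. Let
$X=[-1,1]^{\mathbb{N}}$, let $p$ be the projection of
$\ell^{2}\oplus\mathbb{C}$ onto $\ell^{2}$, and let
\[
A=C_{0}\left(  \mathbb{N}\times X,\mathcal{K}(\ell^{2}\oplus\mathbb{C}
)\right)  +\mathbb{C}p.
\]
The projections $e_{j}=p+1_{\{1,\ldots,j\}}(1-p)$ form an approximate unit. Each
$e_{j}Ae_{j}$ is the unitization of an algebra of the form
$B\otimes\mathcal{K}$, and such algebras have real rank at most one \cite{BE}.
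Hence $\rr(A)\leq1$. On the other hand, since $p\in A$, compression by $1-p$
induces a homomorphism of $M(A)$ onto
\[
Q=C_{b}(\mathbb{N}\times X)/C_{0}(\mathbb{N}\times X).
\]
If the first $m$ coordinate functions of $X$ were each within distance less
than one of the entries of a unimodular tuple in $Q$, then restriction to
$\{j\}\times X$ for large $j$ would give a nowhere vanishing map
$[-1,1]^{m}\rightarrow\mathbb{R}^{m}$ that moves each coordinate by less than
one. This contradicts Brouwer's fixed point theorem. Therefore
$\rr(M(A))=\infty$, and zero is the only value of $\rr(A)$ that by itself bounds
the real rank of the multiplier algebra.

\end{document}
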